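\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\title[Sharp conditions for radial multipliers]{Sharp smoothness conditions for bilinear and multilinear radial Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Honz\'\i k and Male\v cek proved that a radial symbol with $s>1/2$ derivatives in $L^2$ on each dyadic annulus is a bilinear multiplier $L^2(\R^n)\times L^2(\R^n)\to L^1(\R^n)$. We strengthen this theorem in three ways. For $m$-linear operators $(L^2)^m\to L^{2/m}$ we show that the critical smoothness is $\max\{\frac m4,\frac{(m-1)n}{2(n+1)}\}$, for all $m\ge2$ and $n\ge1$. For $m=2$ we find the exact logarithmic condition at $s=1/2$. For $L^{p_1}\times L^{p_2}\to L^p$ with $2\le p_1,p_2<\infty$ we show that the critical smoothness is $\max\{\frac12,n(1-\frac1p)\}$ if $n\le2$ or $p\ge\frac{n+2}{n+1}$. We also determine the critical index of the $m$-linear Bochner--Riesz operator, and of its maximal version, on $(L^2)^m$.
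\end{abstract}

\maketitle

\section{Introduction}

Write $e(x)=e^{2\pi \ii x}$. A bounded function $\sigma$ on $(\R^n)^m$ defines the $m$-linear operator
$$
T_\sigma(f_1,\dots,f_m)(x)=\int_{\R^{mn}}\sigma(\xi_1,\dots,\xi_m)\prod_{i=1}^m\wh f_i(\xi_i)\,e(x\cdot\xi_i)\,d\xi
$$
on Schwartz functions. We ask how much smoothness of $\sigma$ makes $T_\sigma$ bounded from $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$, where $1/p=\sum_i1/p_i$. For general symbols the question goes back to Coifman and Meyer~\cite{CM}. Conditions of H\"ormander type were given by Tomita~\cite{To} and by Grafakos, He and Honz\'\i k~\cite{GHH}, and the number of derivatives in them grows with $n$.

We consider radial symbols $\sigma(\xi)=F(|\xi|^2)$. Fix $\psi\in C_c^\infty((1/4,4))$ with $\sum_{j\in\Z}\psi(4^{-j}\tau)=1$ for $\tau>0$, and put
$$
F_j(\tau)=\psi(\tau)F(4^j\tau),\qquad A_s(\sigma)=\sup_{j\in\Z}\|F_j\|_{L^2_s(\R)},\quad s\ge0 .
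$$
The quantity $A_s(\sigma)$ is comparable to the usual H\"ormander norm $\sup_j\|\sigma(2^j\cdot)\psi(|\cdot|^2)\|_{L^2_s(\R^{mn})}$. This follows from polar coordinates for integer $s$, and from interpolation in general. Our starting point is the main theorem of Honz\'\i k and Male\v cek~\cite{HM}.

\begin{theorem}[\cite{HM}]\label{HM}
If $m=2$ and $s>1/2$, then $\|T_\sigma(f,g)\|_1\le CA_s(\sigma)\|f\|_2\|g\|_2$.
\end{theorem}

Our main result gives the critical smoothness for every degree of linearity. Theorem~\ref{HM} is the case $m=2$, which turns out to be the only case where the answer does not depend on the dimension.

\begin{theorem}\label{Main}
Let $m\ge2$, $n\ge1$ and
$$
s(m,n)=\max\Big\{\frac m4,\ \frac{(m-1)n}{2(n+1)}\Big\}.
$$
If $s>s(m,n)$, then for all radial $\sigma$ on $\R^{mn}$
\begin{equation}\label{eq_main}
\|T_\sigma(f_1,\dots,f_m)\|_{L^{2/m}(\R^n)}\le CA_s(\sigma)\prod_{i=1}^m\|f_i\|_{L^2(\R^n)} .
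\end{equation}
If $s<s(m,n)$, there is no such constant $C$.
\end{theorem}

Next, we weaken the hypothesis of Theorem~\ref{HM} itself.

\begin{theorem}\label{Endpoint}
Let $m=2$, $n\ge1$, and let $w:[0,\infty)\to[1,\infty)$ be nondecreasing with $w(2t)\le Cw(t)$. Put
\begin{align*}
N_1(\sigma)&=\sup_j\int_\R|\wh{F_j}(t)|\,w(|t|)\,dt,\\
N_2(\sigma)&=\sup_j\Big(\int_\R|\wh{F_j}(t)|^2(1+|t|)\,w(|t|)^2\,dt\Big)^{1/2}.
\end{align*}
Let $N$ be either $N_1$ or $N_2$. The inequality $\|T_\sigma(f,g)\|_1\le CN(\sigma)\|f\|_2\|g\|_2$ holds for all bounded radial $\sigma$ if and only if
\begin{equation}\label{dini}
\int_1^\infty\frac{dt}{t\,w(t)^2}<\infty .
\end{equation}
\end{theorem}

Theorem~\ref{HM} corresponds to $N_2$ with $w(t)=(1+t)^\eps$. The weight $\log^b(3+t)$ works exactly when $b>1/2$. With this weight, the condition $N_1(\sigma)<\infty$ admits symbols that have no Sobolev smoothness of positive order on any annulus.

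It is remarked in~\cite{HM} that the method used there does not seem to give optimal results when $(p_1,p_2)\ne(2,2)$. We obtain the following.

\begin{theorem}\label{Range}
Let $m=2$, $2\le p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. Assume that $n\le2$ or that $p\ge\frac{n+2}{n+1}$. If
$$
s>\max\Big\{\frac12,\ n\Big(1-\frac1p\Big)\Big\},
$$
then $\|T_\sigma(f,g)\|_p\le CA_s(\sigma)\|f\|_{p_1}\|g\|_{p_2}$ for all radial $\sigma$. For all $n$ and $p$, this inequality fails if $s\le1/2$ or $s<n(1-1/p)$.
\end{theorem}

So the hypothesis of Theorem~\ref{HM} already suffices for $1\le p\le2$ on the line and for $1\le p\le4/3$ in the plane.

The same tools apply to the Bochner--Riesz means $B^\lambda_\rho=T_\sigma$, where $\sigma(\xi)=(1-|\xi|^2/\rho^2)_+^\lambda$. They were known to map $(L^2)^m$ to $L^{2/m}$ for $\lambda>\frac m2-1$; see Bernicot, Grafakos, Song and Yan~\cite{BGSY} for $m=2$, and He, Li and Zheng~\cite{HLZ} and~\cite{HM} in general, as well as Shuin~\cite{Sh}. For the maximal operator and $n\ge2$, it was shown in~\cite{HLZ} that $\lambda\ge\frac{m-2}4$ is necessary. We close the gap.

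\begin{theorem}\label{BR}
Let $m\ge2$, $n\ge1$ and
$$
\lambda(m,n)=\max\Big\{\frac{m-2}4,\ \frac{mn}{2(n+1)}-1\Big\}.
$$
If $\lambda>\lambda(m,n)$, then $\sup_{\rho>0}|B^\lambda_\rho|$ is bounded from $(L^2(\R^n))^m$ to $L^{2/m}(\R^n)$. If $0<\lambda<\lambda(m,n)$, then even $B_1^\lambda$ is unbounded.
\end{theorem}

For $m\ge3$ the index $\lambda(m,n)$ is smaller than $\frac m2-1$ in every dimension, and it tends to $\frac m2-1$ as $n\to\infty$.

Two ideas are taken from~\cite{HM}. One is to expand $F$ into exponentials, which writes $T_\sigma$ as a superposition of products of Schr\"odinger waves. The other is to separate the low frequencies at a scale depending on the time. Instead of estimating each product separately, we apply H\"older's inequality in time at each point $x$, and then use the fractal $L^2$ estimate of Du and Zhang~\cite{DZ} or Stein's square function. The latter was used for bilinear Bochner--Riesz means by Jeong, Lee and Vargas~\cite{JLV}. A bilinear version of it was applied in~\cite{CJSS} to radial multipliers with more than one derivative. Our lattice examples adapt those of Bourgain~\cite{Bo} and of Luc\`a and Rogers~\cite{LR} for the Schr\"odinger maximal function.

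We do not treat $p_i<2$, the critical value $s=s(m,n)$ for $m\ge3$, or the critical values $s=n(1-1/p)>1/2$ and $\lambda=\lambda(m,n)$. In the range $n\ge3$, $1<p<\frac{n+2}{n+1}$, our proof gives the conclusion of Theorem~\ref{Range} conditionally on Stein's square function conjecture in $L^q$, $1/q=1/p-1/2$. That conjecture is known to follow from the local smoothing conjecture for the wave equation, of which a proof in all dimensions has been announced in~\cite{OAI}. None of the theorems above depends on~\cite{OAI}.

\section{Definitions and lemmas}

Implicit constants may depend on $m$, $n$, $w$, the exponents and an arbitrarily small $\eps>0$. Let $M$ be the Hardy--Littlewood maximal operator. Fix a smooth radial $\chi$ on $\R^n$ with $\chi(\xi)=1$ for $|\xi|\le2$ and $\chi(\xi)=0$ for $|\xi|\ge4$. Let $S_j$ have the symbol $\chi(2^{-j}\xi)$, and put $\Delta_j=S_j-S_{j-1}$. The symbol of $\Delta_j$ is supported in $2^j\le|\xi|\le2^{j+2}$. Define
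$$
U_tf(x)=\int_{\R^n}e(x\cdot\xi+t|\xi|^2)\wh f(\xi)\,d\xi,\qquad U^j_t=U_{4^{-j}t}.
$$
The functions $e(t|\xi|^2)\chi(\xi)$, $|t|\le1$, form a bounded subset of $C_c^\infty$. Hence
\begin{equation}\label{low}
|U_tS_kf|\lesssim Mf\qquad\text{if }4^k|t|\le1 .
\end{equation}
In the proofs of upper bounds we assume that $\wh f_i\in C_c^\infty(\R^n\setminus\{0\})$. The general case follows by approximation and Fatou's lemma.

For the examples we fix $\zeta\in C_c^\infty(\R)$, equal to $1$ near $1$, and supported so close to $1$ that $\psi=1$ and $\psi(4^j\cdot)=0$, $j\ne0$, on its support.

We use three known results.

\smallskip
\noindent\textbf{(A)} (Du and Zhang~\cite[Corollary 1.7]{DZ}, with $\alpha=n$, after a fixed rescaling.) Let $R,\gamma\ge1$. Let $X$ be a union of lattice unit cubes in $B(0,R)\subset\R^{n+1}$ such that each ball of radius $\rho\ge1$ contains at most $\gamma\rho^n$ of them. If $\wh f$ is supported in $|\xi|\le8$, then
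$$
\|U_tf(x)\|_{L^2(X)}\lesssim\gamma^{\frac1{n+1}}R^{\frac n{2(n+1)}+\eps}\|f\|_2 .
$$

\noindent\textbf{(B)} For $\alpha>1/2$ let $k_\alpha(\tau)=\tau(1-\tau)_+^{\alpha-1}$. Stein's square function is
$$
G_\alpha f(x)=\Big(\int_0^\infty\big|\big(k_\alpha(|\cdot|^2/\rho^2)\wh f\,\big)^\vee(x)\big|^2\frac{d\rho}\rho\Big)^{1/2}.
$$
Call $q\in[2,\infty)$ \emph{admissible} if $G_\alpha$ is bounded on $L^q(\R^n)$ for every
$$
\alpha>\alpha(q):=\max\{1/2,\ n(1/2-1/q)\}.
$$
The square function conjecture says that all $q$ are admissible. This is true for $n=1$~\cite{KS} and $n=2$~\cite{Ca}. For $n\ge3$, all $q\ge2(n+2)/n$ are admissible~\cite{LRS}. See~\cite{Le,GOW} for larger ranges.

\smallskip
\noindent\textbf{(C)} If $0<p<\infty$ and finitely many functions $h_j\in L^2$ have Fourier support in $C^{-1}2^j\le|\xi|\le C2^j$, then $\|\sum_jh_j\|_p\lesssim\|(\sum_j|h_j|^2)^{1/2}\|_p$. This is part of the Littlewood--Paley theory of $L^p$ and $H^p$; see~\cite[Chapter 2]{Gr}.

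\smallskip
Our first lemma is a consequence of (A). Related mixed norm estimates appear in~\cite{LMY,CT}, and we give the proof for completeness. Put
$$
\beta(r)=\max\Big\{\frac n{2(n+1)},\ \frac14+\frac1{2r}\Big\}.
$$

\begin{lemma}\label{mixed}
Let $2\le r<\infty$ and $R\ge1$. If $\wh f$ is supported in $|\xi|\le4$, then
$$
\big\|\,\|U_tf(x)\|_{L^r_t[-R,R]}\big\|_{L^2_x(\R^n)}\lesssim R^{\beta(r)+\eps}\|f\|_2 .
$$
\end{lemma}

Fix integers $c$ and $L_0\ge c$ with $m4^{2-c}\le1/4$ and $m2^{2-L_0}\le2^{-c-1}$. For a bounded sequence $a=(a_j)_{j\in\Z}$ in $L^1(\R)$ define
$$
\Lambda_a(f_1,\dots,f_m)=\sum_j\int_\R a_j(t)\Big(\prod_{i=1}^mU^j_tS_jf_i-\prod_{i=1}^mU^j_tS_{j-c}f_i\Big)dt .
$$
We have $\sigma(\xi)=\sum_jF_j(4^{-j}|\xi|^2)$. On the support of the $j$-th term, $\prod_i\chi(2^{-j}\xi_i)=1$ and $\prod_i\chi(2^{c-j}\xi_i)=0$. Fourier inversion therefore gives
\begin{equation}\label{rep}
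T_\sigma=\Lambda_a\qquad\text{with } a_j=\wh{F_j}.
\end{equation}

Let $R=4^\ell$ with an integer $\ell\ge0$, and put $L=\ell+L_0$. We call $a$ an \emph{$R$-sequence} if each $a_j$ is supported in $[-R,R]$ and $\|a_j\|_2\le1$. Cut $\wh{F_j}$ into the parts $|t|\le1$ and $4^{\ell-1}<|t|\le4^\ell$. For $s>1/2$ this turns~\eqref{rep} into $T_\sigma=CA_s(\sigma)\sum_\ell4^{-\ell s}\Lambda_{a^\ell}$, where $a^\ell$ is a $4^\ell$-sequence. Since $\|\cdot\|_p^{\min(p,1)}$ is subadditive, for $s_0\ge1/2$ and any fixed exponents we obtain:
\begin{equation}\label{reduction}
\begin{gathered}
\text{if }\|\Lambda_a\|\lesssim R^{s_0+\eps}\text{ for all $R$-sequences and all }\eps>0,\\
\text{then }\|T_\sigma\|\lesssim A_s(\sigma)\text{ for all }s>s_0 .
\end{gathered}
\end{equation}

For $0\le\nu<L$ we use the square functions
\begin{align*}
\cA^\nu f&=\Big(\sum_j\int|a_j(t)|^2|U^j_t\Delta_{j-\nu}f|^2dt\Big)^{1/2},\\
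\cG^\nu_{r,R}f&=\Big(\sum_j\|U^j_t\Delta_{j-\nu}f\|^2_{L^r_t[-R,R]}\Big)^{1/2}.
\end{align*}
Since $U_t$ is unitary, for an $R$-sequence we have
\begin{equation}\label{Abound}
\|\cA^\nu f\|_2\lesssim\|f\|_2,\qquad\text{and also}\qquad \cA^\nu f\le\cG^\nu_{\infty,R}f .
\end{equation}

\begin{lemma}\label{square}
Uniformly in $0\le\nu<L$:
\begin{enumerate}
\item[(a)] $\|\cG^\nu_{r,R}f\|_2\lesssim R^{\beta(r)+\eps}\|f\|_2$ for $2\le r<\infty$;
\item[(b)] $\cG^\nu_{r,R}f(x)\lesssim R^\alpha G_\alpha f(x)$ for $2\le r\le\infty$ and $\alpha>1/2$.
\end{enumerate}
\end{lemma}

The key lemma controls $\Lambda_a$ by these square functions.

\begin{lemma}\label{key}
Let $a$ be an $R$-sequence and $0<p<\infty$. Then $\Lambda_a(f_1,\dots,f_m)$ is a sum of $O(L^{m-1})$ functions $h$. After a permutation of the $f_i$, each of them satisfies either
\begin{equation}\label{type1}
\|h\|_p\lesssim\Big\|\cG^{\nu_1}_{2,R}f_1\prod_{i\ge2}Mf_i\Big\|_p
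\end{equation}
or, for some $2\le k\le m$,
\begin{equation}\label{type2}
|h|\lesssim\cA^{\nu_1}f_1\prod_{i=2}^k\cG^{\nu_i}_{2k-2,R}f_i\prod_{i>k}Mf_i .
\end{equation}
Here $0\le\nu_i<L$. In~\eqref{type2} we may choose which of $f_1,\dots,f_k$ carries the operator $\cA$.
\end{lemma}

\section{Proof of Lemma \ref{mixed}}

We may assume that $R$ is an integer. We first bound the norm over $x\in[0,R]^n$, assuming only that $\wh f$ is supported in $|\xi|\le8$. Let $\|f\|_2=1$ and $u(x,t)=U_tf(x)$.

For each lattice unit cube $q\subset[0,R]^n$, order the $2R$ lattice unit cubes $Q\subset q\times[-R,R]$ so that the numbers $\sup_Q|u|$ are nonincreasing. Call these numbers $v_1(q)\ge v_2(q)\ge\cdots$. Let $X_K$ be the union over $q$ of the first $K$ cubes. A ball of radius $\rho\ge1$ contains $O(K\rho^n)$ cubes of $X_K$.

By the Sobolev inequality, $\sup_Q|u|^2\lesssim\sum_{|\kappa|\le n+1}\|\partial^\kappa u\|^2_{L^2(Q)}$. Each $\partial^\kappa u$ has the form $U_tf_\kappa$, where $\|f_\kappa\|_2\lesssim1$ and $\wh{f_\kappa}$ is supported in $|\xi|\le8$. So unitarity and (A) give
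$$
K\sum_qv_K(q)^2\lesssim\sum_\kappa\|\partial^\kappa u\|^2_{L^2(X_K)}\lesssim R^\eps\min\big\{R,\ K^{\frac2{n+1}}R^{\frac n{n+1}}\big\}.
$$
Let $K$ run over the powers of two in $[1,2R]$. As $r\ge2$, for $x\in q$ we have
$$
\|u(x,\cdot)\|^2_{L^r[-R,R]}\le\Big(\sum_KKv_K(q)^r\Big)^{2/r}\le\sum_KK^{2/r}v_K(q)^2 .
$$
Therefore
$$
\int_{[0,R]^n}\|u(x,\cdot)\|^2_{L^r[-R,R]}dx\lesssim R^\eps\sum_KK^{\frac2r-1}\min\big\{R,\ K^{\frac2{n+1}}R^{\frac n{n+1}}\big\}.
$$
The summand is monotone for $1\le K\le R^{1/2}$ and nonincreasing for $K\ge R^{1/2}$. Its values at $K=1$ and $K=R^{1/2}$ are $R^{\frac n{n+1}}$ and $R^{\frac12+\frac1r}$. So the sum is $O(R^{2\beta(r)}\log 2R)$, which proves the local estimate. By translation it holds on every cube of side $R$.

Now let $\wh f$ be supported in $|\xi|\le4$, so that $f=S_1f$. Tile $\R^n$ by cubes $B$ of side $R$, and let $B^*$ be the $20R$-neighbourhood of $B$. Integration by parts shows that for $|t|\le R$ the kernel of $U_tS_1$ is $O(|x|^{-n-1})$ in $|x|\ge20R$. Thus on $B$
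$$
|U_tf|\le|U_tS_1(f1_{B^*})|+CR^{-1}Mf .
$$
We apply the local estimate to $S_1(f1_{B^*})$, square, and sum over $B$. The sets $B^*$ have bounded overlap, and the lemma follows. \qed

\section{Proof of Lemma \ref{square}}

Put $R'=\max\{1,4^{-\nu}R\}$. Since $U^j_t=U^{j-\nu}_{4^{-\nu}t}$ and $4^\nu\lesssim R/R'$, we have $\cG^\nu_{r,R}f\lesssim(R/R')^{1/r}\cG^0_{r,R'}f$. Both $\beta(r)$ and $\alpha$ are at least $1/r$, so it is enough to treat $\nu=0$.

Part (a) follows by rescaling Lemma~\ref{mixed} and using $\sum_j\|\Delta_jf\|_2^2\lesssim\|f\|_2^2$.

For (b) we use the Mellin transform, as in Kaneko and Sunouchi~\cite{KS}; compare also~\cite[Proposition 5.1]{LRS}. Fix $x$. By polar coordinates there is $\Theta\in C_c^\infty(\R)$ such that
$$
\big(g(|\cdot|^2)\wh f\,\big)^\vee(x)=\int_\R g(e^y)\Theta(y)\,dy
$$
for all locally integrable $g$. Then $G_\alpha f(x)^2=\frac12\int|\int k_\alpha(e^{y-z})\Theta(y)dy|^2dz$. The Fourier transform of $y\mapsto k_\alpha(e^y)$ at $\omega$ equals
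$$
\frac{\Gamma(\alpha)\Gamma(1-2\pi\ii\omega)}{\Gamma(1+\alpha-2\pi\ii\omega)},
$$
whose modulus is comparable to $(1+|\omega|)^{-\alpha}$. Hence $G_\alpha f(x)\approx\|\Theta\|_{L^2_{-\alpha}}$.

Write $\chi(\xi)-\chi(2\xi)=\phi(|\xi|^2)$, where $\phi$ is smooth and supported in $[1,16]$. Then
$$
u_j(t):=U^j_t\Delta_jf(x)=\int e(t\tau)\,\tau^{-1}\phi(\tau)\,\Theta(\log\tau+j\log4)\,d\tau .
$$
Let $\phi_j(y)=\phi(4^{-j}e^y)$. On functions with a fixed compact support, Sobolev norms change by a bounded factor under a smooth change of variable. Therefore
$$
\sum_j\int\frac{|u_j(t)|^2}{(1+t^2)^{\alpha}}\,dt\lesssim\sum_j\|\phi_j\Theta\|^2_{L^2_{-\alpha}}\lesssim\|\Theta\|^2_{L^2_{-\alpha}} .
$$
The last step is dual to $\|\sum_j\phi_jg_j\|^2_{L^2_\alpha}\lesssim\sum_j\|g_j\|^2_{L^2_\alpha}$. This holds for integers $\alpha\ge0$ by bounded overlap, and in general by interpolation.

It remains to note that $\|u_j\|_{L^r[-R,R]}\lesssim R^\alpha\|(1+t^2)^{-\alpha/2}u_j\|_2$. For $r=2$ this is clear. For $r=\infty$ it follows from the Cauchy--Schwarz inequality, because $u_j=u_j*\eta$ for a fixed Schwartz function $\eta$. H\"older's inequality gives the other $r$. \qed

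\section{Proof of key Lemma \ref{key}}

We telescope the difference of products in $\Lambda_a$ and use $S_j-S_{j-c}=\sum_{0\le\nu<c}\Delta_{j-\nu}$. This gives $mc$ expressions which, after a permutation, have the form
\begin{equation}\label{para}
\sum_j\int a_j(t)\,U^j_t\Delta_{j-\nu_1}f_1\prod_{i\ge2}U^j_tS_{j-c_i}f_i\,dt,
\end{equation}
where $0\le\nu_1<c$ and $c_i\in\{0,c\}$. Insert $S_{j-c_i}=S_{j-L}+\sum_{c_i\le\nu<L}\Delta_{j-\nu}$ and expand. After another permutation, each of the $O(L^{m-1})$ terms is $h=\sum_jh_j$, with
$$
h_j=\int a_j(t)\prod_{i\le k}U^j_t\Delta_{j-\nu_i}f_i\prod_{i>k}U^j_tS_{j-L}f_i\,dt,\qquad1\le k\le m .
$$
By~\eqref{low}, $|U^j_tS_{j-L}f_i|\lesssim Mf_i$ for $|t|\le R$.

If $k=1$, the choice of $L_0$ ensures that $\wh{h_j}$ is supported in $2^{j-c-1}\le|\xi|\le2^{j+3}$. The Cauchy--Schwarz inequality gives
$$
|h_j|\lesssim\|U^j_t\Delta_{j-\nu_1}f_1\|_{L^2_t[-R,R]}\prod_{i\ge2}Mf_i,
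$$
and~\eqref{type1} follows from (C).

If $k\ge2$, we use H\"older's inequality in $t$, with $\frac12+\frac{k-1}{2k-2}=1$:
$$
|h_j|\lesssim\|a_j(t)U^j_t\Delta_{j-\nu_1}f_1\|_{L^2_t}\prod_{i=2}^k\|U^j_t\Delta_{j-\nu_i}f_i\|_{L_t^{2k-2}[-R,R]}\prod_{i>k}Mf_i .
$$
The $\ell^1$ norm of a product of two or more sequences is at most the product of their $\ell^2$ norms. Summing in $j$ therefore gives~\eqref{type2}. The function $a_j$ could have been attached to any of the first $k$ factors. \qed

\section{Proof of Theorem \ref{Main}}

\subsection{Sufficiency}
We apply Lemma~\ref{key} with $p=2/m$, followed by H\"older's inequality in $x$, \eqref{Abound} and Lemma~\ref{square}(a). A term of type~\eqref{type1} has norm $\lesssim R^{1/2+\eps}\prod_i\|f_i\|_2$, since $\beta(2)=1/2$. For a term of type~\eqref{type2} the exponent of $R$ is, up to $\eps$,
$$
(k-1)\beta(2k-2)=\max\Big\{\frac{(k-1)n}{2(n+1)},\ \frac k4\Big\}\le s(m,n).
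$$
Thus $\|\Lambda_a\|\lesssim R^{s(m,n)+\eps}$, and~\eqref{reduction} gives~\eqref{eq_main}.

\subsection{Test functions}\label{test}
Write $x=(y,z)\in\R\times\R^d$, where $d=n-1$. Fix a nonnegative $\varphi\in C_c^\infty((-1,1))$ with $\varphi(0)>0$ and $\int\varphi=1$. For a large integer $V$ and $\xi_0\in[(2m)^{-1/2},m^{-1/2}]$, define $h$ on $\R$ by $\wh h(\xi)=V\varphi(V(\xi-\xi_0))$. Then $\|h\|_2^2\approx V$. Substituting $\xi=\xi_0+u/V$, we see that
\begin{equation}\label{packet}
|U_th(y)|\ge\tfrac12\qquad\text{if }|y+2t\xi_0|\le V/20\text{ and }|t|\le V^2/20 .
\end{equation}

Let $\Omega$ be a finite subset of $\theta+D^{-1}\Z^d$, for some $\theta\in\R^d$ and $D\ge1$, and let $g(z)=\sum_{\omega\in\Omega}e(\omega\cdot z)$. For $F$ bounded and continuous on $[0,\infty)$ put
$$
T(y,z)=\sum_{\omega_1,\dots,\omega_m\in\Omega}e\Big(z\cdot\sum_i\omega_i\Big)\int_{\R^m}F\Big(|\xi|^2+\sum_i|\omega_i|^2\Big)\prod_i\wh h(\xi_i)e(y\xi_i)\,d\xi .
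$$
We claim that for every bounded interval $J$
\begin{equation}\label{transfer}
D^{-d}\int_J\int_{[0,D]^d}|T(y,z)|^{2/m}dz\,dy\lesssim\|T_\sigma\|^{2/m}\,V\,\#\Omega,
\end{equation}
where $\|T_\sigma\|$ is the norm from $(L^2)^m$ to $L^{2/m}$. If $d=0$ this is immediate. Otherwise take $\eta$ with $\wh\eta\in C_c^\infty(\R^d)$ and $|\eta|\ge1$ on $[0,1]^d$, and let $f_\delta=h(y)g(z)\eta(\delta z)$. For small $\delta$ we have $\delta^d\|f_\delta\|_2^2\approx V\#\Omega$. By the continuity of $F$, the difference $T_\sigma(f_\delta,\dots,f_\delta)-\eta(\delta z)^mT$ tends to $0$ uniformly as $\delta\to0$. Also, $|T|$ is $D\Z^d$-periodic in $z$. We obtain~\eqref{transfer} by integrating over $J\times[0,1/\delta]^d$, multiplying by $\delta^d$ and letting $\delta\to0$.

We use either $\Omega=\{0\}$ or, when $n\ge2$, the following data. Let $c_0>0$ be a small constant, let $D$ be a large integer, and put
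\begin{equation}\label{lattice}
\begin{gathered}
\theta=\tfrac12(D^{-2},D^{-3},\dots,D^{-d-1}),\qquad V=20mD^{n+1},\\
\Omega=\{\theta+k/D:\ k\in\Z^d\cap[0,c_0D]^d\}.
\end{gathered}
\end{equation}
Then $\#\Omega\approx D^d$ and $VD^d\approx D^{2n}$.

\subsection{Necessity}
Assume~\eqref{eq_main}. Let $\xi_0=m^{-1/2}$ and $J=[-\xi_0V^2/20,-\xi_0V^2/40]$. For $y\in J$, the bound~\eqref{packet} holds for all $t$ in a closed interval $I_y\subset(0,V^2/20]$ of length $V/20$. Let $\epsilon_l$ be independent random signs.

First take $\Omega=\{0\}$, $t_l=lV/20$ for $1\le l\le V$, and
$$
F(\tau)=\zeta_1(V(\tau-1))\sum_l\epsilon_le(t_l\tau),
$$
where $\zeta_1\in C_c^\infty(\R)$ equals $1$ on $[-3m,3m]$. Since $|\wh F(t)|\le V^{-1}\sum_l|\wh{\zeta_1}((t-t_l)/V)|$, we have $A_s(\sigma)\lesssim V^{2s}$. Moreover $T=\sum_l\epsilon_l(U_{t_l}h)^m$, and each $I_y$ contains some $t_l$. By Khintchine's inequality, $\mathbb E|T|^{2/m}\gtrsim1$ for $y\in J$. Now~\eqref{transfer} gives $V^2\lesssim V^{4s/m}V$, so $s\ge m/4$. This completes the proof for $n=1$.

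For $n\ge2$ take the data~\eqref{lattice}. Let $t_l=lD^2$ for $1\le l\le V^2/(20D^2)$, and put
$$
F(\tau)=\zeta(\tau)\sum_l\epsilon_le(t_l\tau).
$$
There are $\approx D^{2n}$ terms and the $t_l$ are $1$-separated, so $A_s(\sigma)\lesssim V^{2s}D^n$. If $c_0$ is small, then $\zeta=1$ at all arguments that occur in $T$. Hence
$$
T(y,z)=\sum_l\epsilon_l\big(U_{t_l}h(y)\,U_{t_l}g(z)\big)^m .
$$
Since $t_l|k|^2/D^2$ is an integer,
$$
|U_{t_l}g(z)|=\prod_{i=1}^d\Big|\sum_{0\le k_i\le c_0D}e\Big(\frac{k_i(z_i+lD^{1-i})}D\Big)\Big| .
$$
Given $z$, choose digits $l_i\in\{0,\dots,D-1\}$ with $l_i\equiv-\lfloor z_i\rfloor\pmod D$. Suppose that $l\equiv\sum_il_iD^{i-1}\pmod{D^d}$. Then $z_i+lD^{1-i}\in D\Z+[0,2)$ for all $i$, and so $|U_{t_l}g(z)|\gtrsim D^d$, provided that $c_0\le1/20$. Each $I_y$ contains at least $D^d$ consecutive $t_l$, hence one with $l$ in this residue class.

Khintchine's inequality now gives $\mathbb E|T(y,z)|^{2/m}\gtrsim D^{2d}$ for all $y\in J$ and all $z$. By~\eqref{transfer},
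$$
D^{mn}\approx(VD^d)^{m/2}\lesssim V^{2s}D^n\approx D^{2(n+1)s+n}.
$$
Letting $D\to\infty$, we obtain $s\ge\frac{(m-1)n}{2(n+1)}$. \qed

\section{Proof of Theorem \ref{Endpoint}}

\subsection{Sufficiency}
Assume~\eqref{dini} and $N(\sigma)=1$. Let $a_j=\wh{F_j}$ and $W(t)=(1+|t|)w(|t|)^2$. We factor $|a_j|^2=b_jd_j$, where
\begin{align*}
b_j(t)&=|a_j(t)|w(|t|),& d_j(t)&=|a_j(t)|/w(|t|)&&\text{if }N=N_1,\\
b_j(t)&=|a_j(t)|^2W(t),& d_j(t)&=1/W(t)&&\text{if }N=N_2 .
\end{align*}
In both cases $b_j$, $d_j$ and hence $a_j$ are bounded in $L^1$. By~\eqref{rep} it suffices to estimate~\eqref{para} with $f_1=f$ and $f_2=g$.

Write $S_{j-c_2}=S_{j-L_0}+\sum_{c_2\le\nu<L_0}\Delta_{j-\nu}$. The term with $\Delta_{j-\nu}$ has $L^1$ norm at most
$$
\sum_j\|a_j\|_1\|\Delta_{j-\nu_1}f\|_2\|\Delta_{j-\nu}g\|_2\lesssim\|f\|_2\|g\|_2 .
$$
By (C) and the Cauchy--Schwarz inequality, the $L^1$ norm of the term with $S_{j-L_0}$ is at most a constant times
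$$
\Big\|\Big(\sum_j\int b_j(t)|U^j_t\Delta_{j-\nu_1}f|^2dt\Big)^{\frac12}\Big\|_2\,
\Big\|\sup_j\Big(\int d_j(t)|U^j_tS_{j-L_0}g|^2dt\Big)^{\frac12}\Big\|_2 .
$$
The first factor is $O(\|f\|_2)$. In the second we substitute $t=4^j\tau$ and put
$$
H_j(\tau)=\sum_{k\le j-L_0,\ 4^k|\tau|>1}U_\tau\Delta_kg .
$$
By~\eqref{low}, $|U_\tau S_{j-L_0}g-H_j(\tau)|\lesssim Mg$. It remains to prove that
$$
E:=\int_{\R^n}\sup_j\int_\R4^jd_j(4^j\tau)|H_j(\tau)|^2d\tau\,dx\lesssim\|g\|_2^2 .
$$

If $N=N_1$, we replace the supremum by a sum. Plancherel's theorem and the identity $d_j=b_j/w^2$ give
$$
E\lesssim\sum_k\|\Delta_kg\|_2^2\sum_{j\ge k}\int_{|t|>4^{j-k}}d_j(t)\,dt\lesssim\|g\|_2^2\sum_{l\ge0}w(4^l)^{-2},
$$
and the last sum is finite by~\eqref{dini}.

If $N=N_2$, fix $\tau\ne0$ and put $w_k=w(4^k|\tau|)$. Then $4^jd_j(4^j\tau)\le|\tau|^{-1}w_j^{-2}$. Let $g_k=w_k^{-1}U_\tau\Delta_kg$ if $4^k|\tau|>1$, and $g_k=0$ otherwise. Since $w_k$ is nondecreasing, summation by parts gives
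$$
w_j^{-1}|H_j(\tau)|\le2\sup_i\Big|\sum_{k<i}g_k\Big| .
$$
The Fourier supports show that $\sum_{k<i}g_k=S_i(\sum_kg_k-g_i-g_{i+1})$. So the supremum is $\lesssim M(\sum_kg_k)+\sup_kMg_k$, and the square of its $L^2$ norm is $\lesssim\sum_k\|g_k\|_2^2$. Therefore
$$
E\lesssim\sum_k\|\Delta_kg\|_2^2\int_{4^k|\tau|>1}\frac{d\tau}{|\tau|\,w(4^k|\tau|)^2}\lesssim\|g\|_2^2 .
$$

\subsection{Necessity}\label{nec_end}
The assumptions on $w$ give $w(|t+t'|)\lesssim w(|t|)(1+|t'|)^C$. Hence convolution with $\wh\zeta$ is bounded on $L^2(W)$.

Suppose that the inequality holds with $N_2$. For $R\ge1$ let
$$
I=\int_{-R}^R\frac{dt}{W(t)},\qquad F(\tau)=\zeta(\tau)\int_{-R}^R\frac{e(t(\tau-1))}{W(t)}\,dt .
$$
Then $F(1)=I$ and $N_2(\sigma)\lesssim I^{1/2}$. Testing on the functions $e(x\cdot\xi_i)\eta(\delta x)$, with $\eta$ Schwartz and $\delta\to0$, shows that $\|\sigma\|_\infty\lesssim\|T_\sigma\|$ for continuous $\sigma$. So $I\lesssim1$ uniformly in $R$, which is~\eqref{dini}. This argument works for any exponents with $1/p=1/p_1+1/p_2$.

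Suppose next that the inequality holds with $N_1$. Take a Schwartz function $f$ with $\|f\|_2=1$ and with $\wh f$ supported in $1\le|\xi|\le2$. By non-stationary phase, if $j_0$ is large and $j\ge j_0$, then the integral of $|U_{8^j}f|^2$ over $8^j\le|x|\le5\cdot8^j$ is at least $3/4$. These annuli are disjoint. Put $\mu_j=1/w(32^j)$ and, summing over $j_0\le j\le j_1$,
$$
F(\tau)=\sum_j\mu_j\zeta(4^{-j}\tau)e(8^j\tau),\qquad g=\sum_j\mu_jU_{-8^j}\big(e(2^jx_1)U_{8^j}f\big).
$$
Then $\wh{F_j}(t)=\mu_j\wh\zeta(t-32^j)$ for these $j$, and the other $F_j$ vanish. So $N_1(\sigma)\lesssim1$.

The $j$-th term of $g$ has Fourier support within distance $2$ of $(2^j,0,\dots,0)$. For large $j_0$ it follows that $\|g\|_2^2=\sum_j\mu_j^2$ and
$$
T_\sigma(f,g)=\sum_j\mu_j^2\,e(2^jx_1)(U_{8^j}f)^2 .
$$
Integrating over the annuli, we get $\|T_\sigma(f,g)\|_1\ge(\frac34-\frac14)\sum_j\mu_j^2$. Hence $\sum_j\mu_j^2\lesssim1$ uniformly in $j_1$. As $w$ is monotone, this gives~\eqref{dini}. \qed

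\section{Proof of Theorem \ref{Range}}

\subsection{Sufficiency}
Let $q$ be admissible and let $a$ be an $R$-sequence. By Lemma~\ref{square}(b) and~\eqref{Abound}, both $\cG^\nu_{2,R}$ and $\cA^\nu$ have norm $O(R^{\alpha(q)+\eps})$ on $L^q$. On $L^2$ their norms are $O(R^{1/2+\eps})$ and $O(1)$ respectively. We apply Lemma~\ref{key}, and in~\eqref{type2} we put $\cA$ on the $L^2$ function whenever there is one. With target spaces given by H\"older's relation, we obtain
\begin{equation}\label{vertices}
\|\Lambda_a\|_{L^2\times L^q}+\|\Lambda_a\|_{L^q\times L^2}\lesssim R^{\alpha(q)+\eps},\qquad
\|\Lambda_a\|_{L^q\times L^q}\lesssim R^{2\alpha(q)+\eps}.
\end{equation}

Let $p<2$, and define $q$ by $1/q=1/p-1/2$. If $p\ge\frac{n+2}{n+1}$, then $q\ge2(n+2)/n$. So our assumptions make $q$ admissible, and this is the only place where they are used. We have $\alpha(q)=\max\{1/2,n(1-1/p)\}$. The point $(1/p_1,1/p_2)$ lies on the segment from $(1/2,1/q)$ to $(1/q,1/2)$. Bilinear complex interpolation gives $\|\Lambda_a\|_{L^{p_1}\times L^{p_2}}\lesssim R^{\alpha(q)+\eps}$.

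Let $p\ge2$. Any $q\ge\max\{4,p_1,p_2\}$ is admissible, and $(1/p_1,1/p_2)$ lies in the triangle with vertices $(1/2,1/q)$, $(1/q,1/2)$ and $(1/q,1/q)$. At each vertex $(u,v)$, the exponent in~\eqref{vertices} is at most $n(1-u-v)+2/q+\eps$. Interpolating and taking $q$ large, we get $\|\Lambda_a\|_{L^{p_1}\times L^{p_2}}\lesssim R^{n(1-1/p)+\eps}$.

In both cases~\eqref{reduction} completes the argument.

\subsection{Necessity}
The first example of Subsection~\ref{nec_end}, with $w=1$, excludes $s\le1/2$. Next, let $h\ne0$ have a smooth Fourier transform supported near a point with $|\xi|^2=1/2$. Take $F(\tau)=\zeta(\tau)e(R\tau)$ and $f=g=U_{-R}h$. Then $A_s(\sigma)\lesssim R^s$ and $T_\sigma(f,g)=h^2$. The dispersive estimate gives $\|U_{-R}h\|_{p_i}\lesssim R^{-n(1/2-1/p_i)}$. So the inequality forces $1\lesssim R^{s-n(1-1/p)}$ for all $R\ge1$. \qed

\section{Proof of Theorem \ref{BR}}

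\subsection{Sufficiency}
Multiply $(1-\tau)_+^\lambda$ by a function in $C_c^\infty(\R)$ that equals $1$ on $[0,1]$, and let $b$ be the Fourier transform of the product. Then $|b(t)|\lesssim(1+|t|)^{-1-\lambda}$. For $2^j\le\rho<2^{j+1}$ we have
$$
B^\lambda_\rho(f_1,\dots,f_m)=\int b(t)\prod_iU_{t/\rho^2}S_jf_i\,dt .
$$
We split the integral dyadically and use H\"older's inequality in $t$. Then we write $S_j=S_{j-L}+\sum_{0\le\nu<L}\Delta_{j-\nu}$ and use~\eqref{low}. This gives
\begin{align*}
|B^\lambda_\rho(f_1,\dots,f_m)|&\lesssim\sum_{R=4^\ell}R^{-1-\lambda}\prod_i\|U^j_tS_jf_i\|_{L^m_t[-R,R]}\\
&\lesssim\sum_{R=4^\ell}R^{-1-\lambda}\prod_i\Big(R^{1/m}Mf_i+\sum_{0\le\nu<L}\cG^\nu_{m,R}f_i\Big).
\end{align*}
The last expression does not depend on $\rho$. By Lemma~\ref{square}(a), its term with index $R$ has $L^{2/m}$ quasi-norm $\lesssim R^{m\beta(m)-1-\lambda+\eps}\prod_i\|f_i\|_2$. Since $m\beta(m)-1=\lambda(m,n)$, the $(2/m)$-th powers are summable when $\lambda>\lambda(m,n)$.

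\subsection{A one-dimensional integral}
With $h$, $V$ and $\xi_0$ as in Subsection~\ref{test}, let
$$
P_v(y)=\int_{\R^m}(m\xi_0^2+v-|\xi|^2)_+^\lambda\prod_i\wh h(\xi_i)e(y\xi_i)\,d\xi .
$$
We claim that there is $c'>0$ such that for large $V$, all $y\in J=[c'V^2,2c'V^2]$ and every $\kappa>0$,
\begin{equation}\label{P}
|P_0(y)|\gtrsim V^{-1-2\lambda},\qquad|P_v(y)|\le C_\kappa V^{-\kappa}\quad\text{if }\frac{4m}V\le|v|\le1 .
\end{equation}
The constants are uniform in $\xi_0$.

Put $Y=y/V$, $\gamma=1/(2\xi_0V)$ and $Q(u)=\sum_iu_i+\gamma|u|^2$. The substitution $\xi_i=\xi_0+u_i/V$ gives
$$
|P_v(y)|=\Big|\int\Big(v-\frac{2\xi_0}VQ(u)\Big)_+^\lambda\prod_i\varphi(u_i)\,e\Big(Y\sum_iu_i\Big)du\Big| .
$$
On the support we have $2\xi_0|Q(u)|\le3m$. So for $4m/V\le|v|\le1$ the amplitude is smooth, with uniformly bounded derivatives of each order. As $Y\approx V$, integration by parts gives the second bound in~\eqref{P}.

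For $v=0$ we replace the variable $u_1$ by $q=Q(u)$ and find
$$
|P_0(y)|=\Big(\frac{2\xi_0}V\Big)^\lambda\Big|\int(-q)_+^\lambda\,e(Yq)\,\Phi(q)\,dq\Big|,
$$
where
$$
\Phi(q)=\int\frac{e(-\gamma Y|u|^2)}{1+2\gamma u_1}\prod_i\varphi(u_i)\,du_2\cdots du_m .
$$
We have $\gamma Y\le c'/\xi_0$. So $\Phi$ stays in a bounded subset of $C_c^\infty(\R)$, and $\operatorname{Re}\Phi(0)\gtrsim1$ if $c'$ is small. The integral in $q$ equals $\Gamma(\lambda+1)(2\pi\ii Y)^{-\lambda-1}\Phi(0)+O(Y^{-\lambda-2})$. This proves the first bound in~\eqref{P}.

\subsection{Necessity}
Suppose that $B_1^\lambda$ is bounded. We apply~\eqref{transfer} with $F(\tau)=(1-\tau)_+^\lambda$ and the interval $J$ just chosen.

For $\Omega=\{0\}$ and $m\xi_0^2=1$ we have $T=P_0$. Hence $V^2V^{-2(1+2\lambda)/m}\lesssim V$, that is, $\lambda\ge\frac{m-2}4$. This completes the proof for $n=1$.

For $n\ge2$ take the data~\eqref{lattice}. To an $m$-tuple $\omega_i=\theta+k^i/D$ associate $K=\sum_ik^i\in\Z^d$ and $E=\sum_i|k^i|^2\in\Z$. Then
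$$
\sum_i|\omega_i|^2=\tau(K,E):=m|\theta|^2+\frac E{D^2}+\sum_{l=1}^d\frac{K_l}{D^{l+2}} .
$$
If $c_0$ is small and $D$ is large, then $0\le K_l<D$ and $0\le\tau(K,E)\le1/2$. By the uniqueness of finite expansions in base $D$, different pairs $(K,E)$ give values of $\tau$ that differ by at least $D^{-d-2}\ge4m/V$.

There are $\approx D^{md}$ tuples and $O(D^{d+2})=O(V)$ pairs. So some pair $(K^0,E^0)$ comes from $\gtrsim D^{md}/V$ tuples. Choose $\xi_0$ with $m\xi_0^2=1-\tau(K^0,E^0)$. A tuple with pair $(K,E)$ then contributes
$$
e\big(z\cdot(m\theta+K/D)\big)\,P_{\tau(K^0,E^0)-\tau(K,E)}(y)
$$
to $T(y,z)$. The contributions of the tuples with pair $(K^0,E^0)$ are all equal, and by~\eqref{P} the sum of the others is negligible. Thus $|T(y,z)|\gtrsim D^{md}V^{-2-2\lambda}$ for all $y\in J$ and all $z$.

Now~\eqref{transfer} gives $V^2D^{2d}V^{-4(1+\lambda)/m}\lesssim VD^d$, that is,
$$
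D^{2n}\lesssim D^{4(n+1)(1+\lambda)/m}.
$$
Letting $D\to\infty$, we obtain $\lambda\ge\frac{mn}{2(n+1)}-1$. \qed

\end{document}
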